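\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\sm}{\setminus}
\newcommand{\scrr}{{\mathcal R}}
\newcommand{\scrs}{{\mathcal S}}
\newcommand{\scrb}{{\mathcal B}}

\title{A short proof of the characterisation of small flexible circuits
in the $d$-dimensional rigidity matroid\footnote{MSC: 52C25 (primary) and
05B35 (secondary). Key-words and phrases: rigidity matroid, flexible circuit,
stress matrix, symmetric tensor matroid.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

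\begin{document}
\maketitle

\begin{abstract}
A circuit of the generic $d$-dimensional rigidity matroid need not be rigid when
$d\geq 3$. Grasegger, Guler, Jackson and Nixon determined all such flexible
circuits with at most $d+6$ vertices. We give a short, self-contained proof of
their theorem which uses no induction, no rigidity-preserving graph operations
and no computer. To a flexible circuit on $n$ vertices we attach two matrices,
one recording its stress and one recording a flex, and we show by differentiation
that their ranks add up to at most $n-d-1$. When $n\leq d+6$, one of them has
rank at most two, and the graph can then be read off from a configuration of
points on a projective line.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and $p:V\to\R^d$. The \emph{rigidity matrix} $R(G,p)$
of the framework $(G,p)$ has a row for each edge and $d$ columns for each vertex.
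The row of $uv$ contains $p(u)-p(v)$ in the columns of $u$, $p(v)-p(u)$ in the
columns of $v$, and zeros elsewhere. Its row matroid is the same for all generic
$p$, and is called the \emph{$d$-dimensional rigidity matroid} $\scrr_d(G)$.
Write $K_V$ for the complete graph on $V$. We call $G$ \emph{rigid} if $E$ spans
$\scrr_d(K_V)$, and \emph{flexible} otherwise. By a theorem of Asimow and Roth
\cite{AR}, this agrees with the continuous notion of rigidity for generic
frameworks. We call $G$ an \emph{$\scrr_d$-circuit} if $E$ is a circuit of
$\scrr_d(K_V)$ and $G$ has no isolated vertices.

In dimensions one and two the matroid is well understood \cite{Laman,PG} and all
of its circuits are rigid. Flexible circuits exist in every higher dimension.
Following work of Jord\'an \cite{Jor} on rigid graphs with at most $d+4$ vertices,
Grasegger, Guler, Jackson and Nixon \cite{GGJN} found all flexible circuits with
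at most $d+6$ vertices. Their list consists of the following graphs.

For $2\leq k\leq d-1$, take two copies of $K_{d+2}$ which share $k$ vertices and
delete one of their common edges. The result is denoted by $B_{d,k}$. Thus
$B_{3,2}$ is the double banana. Next take complete graphs $G_1\cong K_{d+3}$ and
$G_2\cong K_{d+2}$ which share $d-1$ vertices, and delete three edges $e,f,g$ of
$G_1$, where $e$ also belongs to $G_2$. We require that no vertex is incident with
all three edges, and that $f$ and $g$ are disjoint if neither belongs to $G_2$.
The graphs obtained in this way form the family $\scrb^+_{d,d-1}$.

\begin{theorem}[\cite{GGJN}]\label{thm:main}
Let $G$ be a flexible $\scrr_d$-circuit on at most $d+6$ vertices. Then $d\geq 3$,
and either $G\in\{B_{d,d-1}\}\cup\scrb^+_{d,d-1}$, or $d\geq 4$ and $G=B_{d,d-2}$.
\end{theorem}

The proof in \cite{GGJN} is an induction on $d$ and $|V|$. It divides into cases
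according to vertex degrees, applies extensions, vertex splitting, coning and
gluing, and settles $38$ regular graphs by computer. The closest work to ours is
that of Jackson and Tanigawa \cite{JT}. They pass to the dual of $\scrr_d(K_V)$,
which Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL} had identified as the
symmetric tensor matroid of dimension $t=|V|-d-1$, and characterise its
independent sets for $t\leq 5$. Their proof needs no computer. It is an induction
on $t$, based on a graph operation which generalises extensions and vertex
splitting.

We follow \cite{JT} in working with the dual matroid, but we do not build up
independent graphs. Instead we examine the stress and a flex of the circuit
directly. These are recorded by matrices $Q$ and $\Lambda$, and
Lemma~\ref{lem:key} gives a factorisation $\Lambda=XY^\top+YX^\top$ with
\[
\rank Q+\rank X\leq t .
\]
If $t\leq 5$, then $Q$ or $X$ has rank at most two. In either case it follows
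quickly that $G$ can be disconnected by deleting at most $d-1$ vertices, and this
leads to the list above.

Two further ideas are borrowed. The description of stress matrices in the proof of
Lemma~\ref{lem:dual} appears in the work of Alfakih \cite{Alf}.
Lemma~\ref{lem:key}(a) is a dual, infinitesimal form of Connelly's theorem
\cite{Con} that a stress of a generic framework is a stress of every equivalent
framework; see also \cite{Gar,GHT}. We have not seen Lemma~\ref{lem:key}(b)
elsewhere.

The two lemmas are proved in Section~\ref{sec:prelim}, and Theorem~\ref{thm:main}
in Section~\ref{sec:main}.

\section{Preliminary Lemmas}\label{sec:prelim}

Fix a set $V$ with $|V|=d+t+1$, where $t\geq 1$. Given a $V\times t$ matrix $Z$,
we write $z_v$ for its row indexed by $v$, regarded as a column vector. Let
$\scrs(Z)$ be the matroid on $E(K_V)$ in which $uv$ is represented by the linear
functional $Q\mapsto z_u^\top Qz_v$ on symmetric $t\times t$ matrices. When the
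entries of $Z$ are algebraically independent, $\scrs(Z)$ is the \emph{symmetric
tensor matroid} $\scrs_t$. A set which is independent in $\scrs(Z)$ for some $Z$ is
independent in $\scrs_t$.

The first lemma is due to Brakensiek et al.\ \cite{BDGGL}, see also \cite{JT}. We
include a proof for completeness.

\begin{lemma}\label{lem:dual}
The matroid $\scrs_t$ has rank $\binom{t+1}{2}$ and is the dual of $\scrr_d(K_V)$.
\end{lemma}

\begin{proof}
Suppose $p:V\to\R^d$ affinely spans $\R^d$. Let $P$ be the matrix with rows
$(1,p(v))$, and let the columns of $Z$ be a basis of $\ker P^\top$. Regard a
weighting of $E(K_V)$ as a symmetric matrix $\Omega$, with the diagonal chosen to
make all row sums zero. The weighting is a dependence among the rows of $R(K_V,p)$
if and only if $\Omega P=0$, that is, if and only if $\Omega=ZQZ^\top$ for a
(unique) symmetric matrix $Q$. Hence $\scrs(Z)$ has rank $\binom{t+1}{2}$ and is
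dual to the row matroid of $R(K_V,p)$.

Taking $p$ generic, we see that the complement of a base of $\scrr_d(K_V)$ is a
base of $\scrs_t$. Conversely, the rows of a generic real $Z$ can be multiplied by
non-zero scalars so that their sum is zero. This does not change $\scrs(Z)$, and
the new matrix arises from some $p$. So the complement of a base of $\scrs_t$ is a
base of the row matroid of $R(K_V,p)$, and hence of $\scrr_d(K_V)$.
\end{proof}

From now on $Z$ is a matrix of indeterminates and, unless stated otherwise, we work
over the field $\F=\Q(Z)$. Any $t$ of the vectors $z_v$ are linearly independent, so
\begin{equation}\label{eq:gp}
\text{every non-zero $x\in\F^V$ with $Z^\top x=0$ has at least $t+1$ non-zero
entries.}
\end{equation}
A \emph{relation} of a graph $H$ on $V$ is a symmetric $V\times V$ matrix $\Lambda$
such that $Z^\top\Lambda Z=0$ and $\Lambda_{uv}=0$ unless $uv\in E(H)$. In
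particular its diagonal is zero. Since
$\sum_{u,v}\Lambda_{uv}z_u^\top Qz_v=\tr(Z^\top\Lambda ZQ)$, the relations of $H$
are the linear dependences among the functionals which represent $E(H)$ in
$\scrs_t$.

\begin{lemma}\label{lem:key}
Let $\Lambda$ be a relation of $H$, and let $Q$ be a non-zero symmetric matrix with
$z_u^\top Qz_v=0$ for all $uv\in E(H)$. Let the columns of $X$ be a basis of the
column space of $\Lambda Z$. Then $Z^\top X=0$ and:
\begin{enumerate}
\item[(a)] $\Lambda ZQ=0$, and hence $X$ has at most $t-\rank Q$ columns;
\item[(b)] $\Lambda=XY^\top+YX^\top$ for some matrix $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z^\top X=0$ because $Z^\top\Lambda Z=0$. For a $V\times t$ matrix $D$ over
$\F$, consider the derivation
$\partial=\sum_{v,i}D_{vi}\,\partial/\partial Z_{vi}$ of $\F$. We apply it to
matrices entrywise, so that $\partial Z=D$.

(a) The entries of $ZQZ^\top$ indexed by edges of $H$ are zero, and so are their
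derivatives. Hence
\[
0=\tr\bigl(\Lambda\,\partial(ZQZ^\top)\bigr)
 =2\tr(\Lambda ZQD^\top)+\tr(Z^\top\Lambda Z\,\partial Q)
 =2\tr(\Lambda ZQD^\top).
\]
Since $D$ is arbitrary, $\Lambda ZQ=0$.

(b) Let $x\in\F^V$ satisfy $X^\top x=0$, or equivalently $Z^\top\Lambda x=0$. Choose
$y\in\F^t$ with $y^\top Q\neq 0$ and put $D=xy^\top$. Then $Z^\top\Lambda D=0$, so
differentiating $Z^\top\Lambda Z=0$ gives $Z^\top(\partial\Lambda)Z=0$. Thus
$\partial\Lambda$ is also a relation of $H$, and $(\partial\Lambda)ZQ=0$ by (a).
Differentiating $\Lambda ZQ=0$ now gives
\[
(\Lambda x)(y^\top Q)=-\Lambda Z\,\partial Q .
\]
So $\Lambda x$ lies in the column space of $X$, and $x^\top\Lambda x=0$. We have
shown that the quadratic form $x^\top\Lambda x$ vanishes wherever the linear forms
given by the columns $X_i$ of $X$ all vanish. It can therefore be written as
$2\sum_i(X_i^\top x)(Y_i^\top x)$ for some vectors $Y_i$, which we take as the
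columns of $Y$.
\end{proof}

\section{Main result}\label{sec:main}

Let $G=(V,E)$ be a flexible $\scrr_d$-circuit with $|V|=d+t+1$ and $t\leq 5$. We
have $t\geq 1$, since graphs on at most $d+1$ vertices are independent. Let $H$ be
the complement of $G$. As $E$ is a non-spanning circuit of $\scrr_d(K_V)$,
Lemma~\ref{lem:dual} shows that $E(H)$ is a dependent hyperplane of $\scrs_t$. Hence
\begin{equation}\label{eq:count}
|E(H)|\geq\tbinom{t+1}{2},\qquad\text{and}\qquad
|C|\leq\tbinom{t+1}{2}\ \text{ for every circuit $C\subseteq E(H)$ of $\scrs_t$.}
\end{equation}
Moreover there is a non-zero symmetric matrix $Q$ such that, for distinct
$u,v\in V$,
\[
uv\in E(H)\quad\Longleftrightarrow\quad z_u^\top Qz_v=0 .
\]
Since $G$ has no isolated vertices, $Qz_u\neq 0$ for all $u$. The vectors of the
neighbours of $u$ in $H$ therefore lie in a hyperplane, and so the maximum degree of
$H$ satisfies $\Delta(H)\leq t-1$. We also have $t\geq\rank Q\geq 2$. Indeed, if $Q$
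were a multiple of $qq^\top$, then every $q^\top z_u$ would be non-zero and $H$ would
have no edges.

\subsection{Finding a small separator}

\begin{claim}\label{cla:sep}
$H$ contains a complete bipartite graph $K_{a,b}$ with $a,b\geq 1$ and
$a+b\geq t+2$.
\end{claim}

\begin{proof}[Proof of claim]
Since $t\leq 5$ and $\rank Q\geq 2$, one of the following two cases occurs.

\medskip
\noindent\textbf{\boldmath Case 1: $\rank Q\geq t-2$.}

Let $C\subseteq E(H)$ be a circuit of $\scrs_t$, let $U$ be the set of its
end-vertices, and let $\Lambda$ be a relation with support $C$. Write
$\Lambda=XY^\top+YX^\top$ as in Lemma~\ref{lem:key}. Adding zero columns if
necessary, we may assume that $X$ and $Y$ have exactly two columns. Denote their
rows by $x_u,y_u\in\F^2$.

If $u\notin U$, then row $u$ of $\Lambda Z$ is zero and so $x_u=0$. Conversely, if
$x_u=0$, then column $u$ of $\Lambda$ equals $Xy_u$. This vector lies in
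$\ker Z^\top$ and has at most $\Delta(H)\leq t-1$ non-zero entries, so it is zero by
\eqref{eq:gp}. Thus $U=\{u:x_u\neq 0\}$.

Put $(\alpha,\beta)^\perp=(-\beta,\alpha)$. For $u\in U$ we have
$2x_u\cdot y_u=\Lambda_{uu}=0$, so $y_u=\theta_ux_u^\perp$ for some $\theta_u\in\F$.
Hence
\begin{equation}\label{eq:hinge}
\Lambda_{uv}=(\theta_u-\theta_v)\det(x_u,x_v)\qquad\text{for all }u,v\in U .
\end{equation}
Let $A\subseteq U$ be a non-empty level set of $\theta$ and put $A'=U\sm A$. Let $Y'$
have rows $x_u^\perp$ for $u\in A$ and zero rows elsewhere. Since $Z^\top X=0$, the
matrix $XY'^\top+Y'X^\top$ is again a relation. Its support is the set of edges of
$C$ between $A$ and $A'$. This set is non-empty by \eqref{eq:hinge}, so it is the
whole of the circuit $C$.

Partition $U$ into \emph{classes}, putting $u$ and $v$ in the same class when $x_u$
and $x_v$ are parallel. We have shown that
\[
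C=\{uv: u\in A,\ v\in A',\ \text{$u$ and $v$ lie in different classes}\}.
\]
If $T$ is a class and $u\in T$, then the vector $(\det(x_u,x_w))_{w\in V}$ lies in
the column space of $X$ and has support $U\sm T\neq\emptyset$. By \eqref{eq:gp},
\begin{equation}\label{eq:class}
|U\sm T|\geq t+1 .
\end{equation}

Call a class $T$ \emph{bad} if it contains vertices $u\in A$ and $v\in A'$ with
$uv\notin E(H)$. Suppose this happens, and choose an edge $wv\in C$.
Lemma~\ref{lem:key}(a) gives
\[
\sum_{v'\in A'}\Lambda_{wv'}\,z_{v'}^\top Qz_u=0 .
\]
The term with $v'=v$ is non-zero. The terms with $v'\notin T$ are zero, because then
$uv'\in C$. Hence $|T\cap A'|\geq 2$, and by symmetry $|T\cap A|\geq 2$.

Suppose there are two bad classes $T_1,T_2$. Put $a_i=|T_i\cap A|$,
$a_i'=|T_i\cap A'|$ and $m=|U\sm(T_1\cup T_2)|$. Each of these $m$ vertices is joined
by $C$ to at least four vertices of $T_1\cup T_2$. Using \eqref{eq:class} and the
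inequality $ab\geq 2a+2b-4$ for $a,b\geq 2$, we obtain
\[
|C|\geq a_1a_2'+a_2a_1'+4m\geq 2(|T_1|+m)+2(|T_2|+m)-8\geq 4t-4 .
\]
This contradicts \eqref{eq:count}, since $4t-4>\binom{t+1}{2}$ for $2\leq t\leq 5$.

We can therefore choose a class $T$ which meets $A$ such that no other class is bad.
Then every vertex of $A$ is adjacent in $H$ to every vertex of $A'\sm T$. The latter
set is non-empty, as it contains the neighbours in $C$ of a vertex of $T\cap A$.
Finally, $|A|+|A'\sm T|=|U\sm T|+|T\cap A|\geq t+2$ by \eqref{eq:class}.

\medskip
\noindent\textbf{\boldmath Case 2: $t=5$ and $\rank Q=2$.}

Over the algebraic closure of $\F$, the quadratic form of $Q$ is a multiple of the
product of two independent linear forms $\ell,\ell'$. Scale each of them to have a
coefficient equal to $1$. Their coefficients then generate a field $\K$ of
transcendence degree at most $8$ over $\Q$. Since $Qz_u\neq 0$, we can define
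$\phi_u=\ell(z_u)/\ell'(z_u)$, allowing the value $\infty=-\infty$. Then
$uv\in E(H)$ if and only if $\phi_u=-\phi_v$. So each component $H_i$ of $H$ which
has an edge is either a complete graph on which $\phi$ is identically $0$ or
$\infty$, or a complete bipartite graph on whose sides $\phi$ takes two opposite
values. Put $c_i=|V(H_i)|$ for the first type and $c_i=|V(H_i)|-1$ for the second.

In a component of the first type, every $z_v$ lies in a hyperplane defined over
$\K$. In a component of the second type, fix a vertex $u$. Then every other $z_v$
lies in a hyperplane defined over $\K(z_u)$. Hence $\K(Z)$ has transcendence degree
at most $8+5|V|-\sum_ic_i$ over $\Q$. The $5|V|$ entries of $Z$ are algebraically
independent, so $\sum_ic_i\leq 8$.

Suppose the claim fails. Then a component of the second type has at most six
vertices. One of the first type has at most five, because $\Delta(H)\leq 4$. Thus
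$c_i\leq 5$ and $|E(H_i)|\leq 10$, and $|E(H_i)|\leq 3c_i/2$ when $c_i\leq 4$. At
most one $c_i$ equals $5$, so $|E(H)|\leq\max\{12,\,10+9/2\}<15$. This contradicts
\eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose a complete bipartite subgraph of $H$ with non-empty sides $A,A'$ such that
$|A|\leq|A'|$ and $|A|+|A'|$ is as large as possible. Claim~\ref{cla:sep} and the
bound $\Delta(H)\leq t-1$ give
\[
(t,|A|,|A'|)\in\{(4,3,3),\ (5,4,4),\ (5,3,4)\}.
\]
In each case $|A'|=t-1$, so the vertices of $A$ have no neighbours in $H$ outside
$A'$. Put $s=t-|A|\in\{1,2\}$ and $S=V\sm(A\cup A')$. Let $G_1$ and $G_2$ be the
complete graphs on $A'\cup S$ and $A\cup S$, respectively. Then
\[
G_1\cong K_{d+1+s},\qquad G_2\cong K_{d+2},\qquad |S|=d+2-|A|,
\]
and $G=(G_1\cup G_2)-F$ for some $F\subseteq E(G_1)$. The graph $K_{d+2}$ is
dependent (Lemma~\ref{lem:dual} with $t=1$), so it is not a proper subgraph of the
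circuit $G$. Hence $F$ contains an edge $e$ with both ends in $S$. In particular
$|S|\geq 2$. This gives $d\geq 3$, and $d\geq 4$ when $|A|=4$.

\begin{claim}\label{cla:deg}
Suppose $s=2$. Then every vertex is incident with at most two edges of $F$, and the
edges of $F$ which meet $A'$ are pairwise disjoint.
\end{claim}

\begin{proof}[Proof of claim]
A vertex of $A'$ has three neighbours in $A$ in the graph $H$, so it is incident with
at most one edge of $F$. Write $\langle A\rangle$ and $\langle A'\rangle$ for the
spans of the corresponding vectors $z_v$. These spaces are orthogonal with respect to
$Q$ and together span $\F^5$. So their two-dimensional intersection $W$ lies in
$\ker Q$.

Let $u\in S$. The hyperplane $\{z:z^\top Qz_u=0\}$ contains $W$, and contains $z_v$
whenever $uv\in F$. Any two vectors from $A'$ span $\langle A'\rangle$ together with
$W$. So if $F$ joined $u$ to two vertices of $A'$, then $H$ would join $u$ to all of
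$A'$, and we could add $u$ to $A$. Thus $F$ joins $u$ to at most one vertex of $A'$.
By genericity, three vectors from $A'\cup S$, at most one of which comes from $A'$,
span $\F^5$ together with $W$. Hence $u$ is incident with at most two edges of $F$.
\end{proof}

The proof of the next claim is a dual version of the usual special position argument
for $1$-extensions \cite{TW}.

\begin{claim}\label{cla:size}
$|F|\leq\binom{s+1}{2}$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $F-e$ contains a set $F'$ of $\binom{s+1}{2}$ edges. Write
$\R^t=L\oplus M\oplus N$ as a sum of coordinate subspaces of dimensions $1$, $|A|-1$
and $s$. Specialise $Z$ to a real matrix $\tilde Z$ as follows. The vertices of $A$
get zero $N$-component. The vertices of $V\sm A$, other than the two ends of $e$, get
zero $L$-component. All remaining entries are generic.

Let $\tilde Q$ be a symmetric matrix with $\tilde z_u^\top\tilde Q\tilde z_v=0$ for
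all $uv\in E(H)$. The vectors of $A$ span $L\oplus M$ and those of $A'$ span
$M\oplus N$. So $\tilde Q$ is zero outside its diagonal blocks $Q_L$ and $Q_N$. Each
edge of $F'$ has an end with zero $L$-component, so the $N$-components of its ends
are orthogonal with respect to $Q_N$.

These $\binom{s+1}{2}$ linear equations force $Q_N=0$. This is clear when $s=1$. When
$s=2$ it suffices, by genericity, to check it for one choice of the $N$-components.
The three edges of $F'$ do not form a star by Claim~\ref{cla:deg}, so they can be
mapped onto the three sides of the triangle with vertices $(1,0),(0,1),(1,1)$, and
for this choice the equations do give $Q_N=0$.

The edge $e$ now gives $Q_L=0$, so $\tilde Q=0$. Hence $E(H)$ has rank
$\binom{t+1}{2}$ in $\scrs(\tilde Z)$, and therefore in $\scrs_t$. This is impossible
since $E(H)$ is a hyperplane.
\end{proof}

If $s=1$, then $F=\{e\}$ by Claim~\ref{cla:size}. So $G=B_{d,d-1}$ when $|A|=3$, and
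$G=B_{d,d-2}$ when $|A|=4$. If $s=2$, then $|F|\geq 15-12=3$ by \eqref{eq:count}. So
$F=\{e,f,g\}$ by Claim~\ref{cla:size}, and $G\in\scrb^+_{d,d-1}$ by
Claim~\ref{cla:deg}.\qed

\section{Closing Remarks}

\subsection{Larger flexible circuits}
Lemma~\ref{lem:key} and the derivation of \eqref{eq:hinge} do not use the bound
$t\leq 5$. If $X$ has rank at most one, then \eqref{eq:hinge} gives $\Lambda=0$. It
follows that the matrix $Q$ of any flexible $\scrr_d$-circuit, on any number of
vertices, satisfies $2\leq\rank Q\leq |V|-d-3$.

\subsection{Extending Theorem \ref{thm:main}}
When $|V|=d+7$ we have $t=6$, and $Q$ and $X$ may both have rank three. The edge
counts in Cases 1 and 2 would also need to be replaced, and we do not treat this
case. Claim~\ref{cla:sep} is false for $t=7$: as noted in \cite{GGJN}, it follows
from \cite{BR} that $K_{6,6}$ is a flexible $\scrr_4$-circuit, and its complement
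consists of two disjoint copies of $K_6$.

\end{document}
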